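\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\real}[1]{{\bf R}^{#1}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\newcommand{\B}{{\bf B}}
\newcommand{\n}{{\bf n}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\isoper}{\dfrac{\Vol(\Sigma)}{\Vol(\Omega)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An isoperimetric inequality for the Dirichlet-to-Neumann operator acting on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every dimension, the ball is the unique maximizer of the first eigenvalue of the Dirichlet-to-Neumann operator on $1$-forms among Euclidean domains of given volume. In particular, we obtain the best constant in degree one in the upper bound of Raulot and Savo by the isoperimetric ratio. In higher degrees there is no bound by the volume. Below the middle degree, we give estimates which are attained by balls, and we find the best constant for nearly spherical domains.
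\end{abstract}


\section{Introduction}

Let $\Omega$ be a bounded connected domain in $\real{n+1}$, $n\geq 1$, with smooth boundary $\Sigma$ and outer unit normal $\n$. A differential form $\omega$ on $\overline\Omega$ is {\it tangential} if $i_\n\omega=0$ on $\Sigma$. Every $p$-form $\phi$ on $\Sigma$ is the restriction of exactly one tangential form $\widehat\phi$ such that $\Delta\widehat\phi=0$, where $\Delta=d\delta+\delta d$. Raulot and Savo \cite{RS1} introduced the Dirichlet-to-Neumann operator
$$
T^{[p]}\phi=i_\n d\widehat\phi .
$$
They showed that its spectrum is a discrete sequence $0\leq\nu_{1,p}(\Omega)\leq\nu_{2,p}(\Omega)\leq\dots$, and that $\nu_{1,p}(\Omega)$ is the best constant in the trace inequality
\begin{equation}\label{var}
\nu_{1,p}(\Omega)\int_\Sigma\abs{\omega}^2\leq\int_\Omega\abs{d\omega}^2+\abs{\delta\omega}^2,
\qquad\text{$\omega$ a tangential $p$-form.}
\end{equation}

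For $p=0$ this is the Steklov problem. Denote by $\Omega^\star$ a ball having the volume of $\Omega$. Brock \cite{brock} proved that $\nu_{2,0}(\Omega)\leq\nu_{2,0}(\Omega^\star)$, and a quantitative version is due to Brasco, De Philippis and Ruffini \cite{bdr}. We study the corresponding questions for $p\geq 1$.


\subsection{Upper bounds by the isoperimetric ratio}

The spectrum of the unit ball $\B\subset\real{n+1}$ was computed in \cite{RS2}. For $p=1,\dots,n$ it starts at
\begin{equation}\label{ball}
\nu_{1,p}(\B)=\min\Big\{\dfrac{n+3}{n+1}\,p,\ p+1\Big\}.
\end{equation}
The same paper contains the estimate
\begin{equation}\label{RS}
\nu_{1,p}(\Omega)\leq\dfrac{p+1}{n+1}\,\isoper,
\end{equation}
which is an equality exactly when $\Omega$ is a ball and $p\geq (n+1)/2$. Yang and Yu \cite{yy} and Shi and Yu \cite{sy} extended \eqref{RS} to higher eigenvalues and to their sums, with the same constant for the first one. To our knowledge, this constant has not been improved.

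For $p<(n+1)/2$ no domain attains \eqref{RS}, and one expects the optimal inequality to be
\begin{equation}\label{conj}
\nu_{1,p}(\Omega)\leq\dfrac{p(n+3)}{(n+1)^2}\,\isoper,
\end{equation}
with equality for balls. This paper has two parts.

\smallskip
$\bullet$ For $p=1$ we prove the analogue of Brock's inequality, which is stronger than \eqref{conj}, for all domains in all dimensions.

\smallskip
$\bullet$ For $p\geq 2$, where the analogue of Brock's inequality is false, we prove \eqref{conj} for nearly spherical domains, and for all domains up to a factor which equals one for balls.


\subsection{A sharp upper bound by the volume}

Let $\mathcal A(\Omega)$ be the Fraenkel asymmetry of $\Omega$, that is, the minimum of the ratio $\Vol(\Omega\triangle\Omega^\star)/\Vol(\Omega)$ over all positions of the ball $\Omega^\star$. Here is the main result.

\begin{thm}\label{main}
Let $\Omega$ be a domain in $\real{n+1}$, $n\geq 1$. Then:
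$$
\nu_{1,1}(\Omega)\leq\nu_{1,1}(\Omega^\star)=\dfrac{n+3}{n+1}\left(\dfrac{\Vol(\B)}{\Vol(\Omega)}\right)^{\frac1{n+1}},
$$
with equality iff $\Omega$ is a ball. More precisely, there is $c_n>0$, depending only on $n$, such that
$$
\nu_{1,1}(\Omega)\leq\big(1-c_n\mathcal A(\Omega)^2\big)\,\nu_{1,1}(\Omega^\star).
$$
\end{thm}

The classical isoperimetric inequality then gives:

\begin{cor}\label{ratio}
Every domain $\Omega$ in $\real{n+1}$ satisfies
$$
\nu_{1,1}(\Omega)\leq\dfrac{n+3}{(n+1)^2}\,\isoper,
$$
with equality iff $\Omega$ is a ball.
\end{cor}

For large $n$ this is about half of the bound \eqref{RS}. Together with \eqref{RS}, it determines the best constant in every degree for domains of $\real 3$ and $\real 4$. In the plane the constant in \eqref{RS} is already optimal, but Theorem \ref{main} is still stronger for every domain other than a disk.

In dimension three the theorem says the following. If $\Omega$ has the volume of the unit ball and is not a ball, then it carries a vector field $X$, tangent to $\Sigma$, such that
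$$
\int_\Omega\Big(\abs{\dv X}^2+\abs{{\rm curl}\,X}^2\Big)<\dfrac53\int_\Sigma\abs X^2 .
$$

Brock's proof uses the eigenfunctions of the ball as test functions. The eigenforms of the ball cannot be used in this way, because they are not tangential along $\Sigma$. We correct them by solving a weighted Neumann problem, and we control the correction by a Rellich-type identity which couples all $n+1$ test forms.


\subsection{Forms of higher degree}

\begin{rem}\rm
If $2\leq p\leq n$, then $\nu_{1,p}$ is unbounded on convex domains of given volume. Indeed, by \cite[Theorem 1]{RS1}, on a convex domain $\nu_{1,p}$ is at least the minimum over $\Sigma$ of the sum of the $p$ lowest principal curvatures. For $t<1$, the ellipsoid with semi-axes $t,\dots,t,t^{-n}$ has the volume of $\B$, and $n-1$ of its principal curvatures are at least $1/t$ at every point. Hence $\nu_{1,p}\geq (p-1)/t$. So $p=1$ is the only positive degree in which Theorem \ref{main} can hold.
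\end{rem}

We therefore return to \eqref{conj}. Let $E$ be the mean-exit time function of $\Omega$, given by $\Delta E=1$ in $\Omega$ and $E=0$ on $\Sigma$. Let $\mathcal T(\Omega)=\int_\Omega E=\int_\Omega\abs{dE}^2$ be the torsional rigidity.

\begin{thm}\label{torsion}
Let $\Omega$ be a domain in $\real{n+1}$ and $1\leq p\leq (n+1)/2$. Then:
\begin{equation}\label{sv}
\nu_{1,p}(\Omega)\leq\dfrac{p(n+3)}{(n+1)^2}\,\isoper\cdot\dfrac{\mathcal T(\Omega^\star)}{\mathcal T(\Omega)} .
\end{equation}
If $\Omega$ is convex with inradius $\rho$, then also
\begin{equation}\label{inradius}
\nu_{1,p}(\Omega)\leq\dfrac{p(n+3)}{(n+1)\rho}.
\end{equation}
Balls give equality in both estimates.
\end{thm}

The last factor in \eqref{sv} is at least one, by the Saint-Venant inequality. The estimate improves \eqref{RS} whenever this factor is less than $\frac{(p+1)(n+1)}{p(n+3)}$. Near the ball the factor can be removed:

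\begin{thm}\label{local}
Let $2\leq p<(n+1)/2$. There is $\eta_n>0$ with the following property. Assume that $\Omega$ has the volume and the barycenter of $\B$, and that
$$
\Sigma=\{(1+\varphi(y))y:\ y\in\sphere n\},\qquad\norm{\varphi}_{C^1}\leq\eta_n .
$$
Then \eqref{conj} holds, with equality iff $\varphi=0$.
\end{thm}

We do not prove \eqref{conj} for arbitrary domains when $2\leq p<(n+1)/2$. The first case left open is that of $2$-forms in $\real5$.


\section{Proof of Theorem \ref{main}}

From now on $m=n+1$, and vectors are identified with $1$-forms. We use the constants
$$
\lambda=\nu_{1,1}(\B)=\dfrac{m+2}m,\qquad \beta=\dfrac{m-2}{2n},\qquad\kappa=2\beta^2,\qquad\varepsilon=\dfrac{4\beta}m .
$$
They satisfy
$$
2\beta+\frac1n=1,\qquad (m-2)\frac\beta n=\kappa,\qquad 0\leq\kappa\leq\beta<\frac12,\qquad 0\leq\varepsilon\leq\frac13,
$$
the last inequality being equivalent to $(m-3)(m-4)\geq0$. We also set
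$$
r=\abs x,\qquad u=\dfrac xr,\qquad h=\dfrac{2r}{1+r^2},\qquad s=\dfrac{r^2}{1+r^2}\in[0,1).
$$
With a prime denoting $d/dr$, one has:
\begin{equation}\label{hs}
rh=2s,\qquad rh'=(1-2s)h,\qquad rs'=2s(1-s),\qquad h^2=1-(1-2s)^2 .
\end{equation}

In this section we work with $\real m$-valued $1$-forms. In an orthonormal basis $(e_1,\dots,e_m)$, such a form is a family $\omega=(\omega_1,\dots,\omega_m)$ of $1$-forms. The operators $d$, $\delta$, $i_v$ and $v\,\wedge$ act on each member, and scalar products are summed over the family. Put $\gamma=\kappa-2\beta-\varepsilon s$ and
$$
X_{ij}=h\big[(1-\kappa)\delta_{ij}\,u+\gamma\,u_iu_j\,u+\beta(u_ie_j+u_je_i)\big],
\qquad Z_{ij}=\dfrac\beta n\,h\,u\wedge e_i\wedge e_j .
$$
These fields are Lipschitz on $\real m$. To two $\real m$-valued $1$-forms $\omega,\eta$ we associate the vector field $K(\omega,\eta)$ defined by
\begin{equation}\label{K}
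\begin{aligned}
\scal{K(\omega,\eta)}{v}=\sum_{i,j}\Big(&\scal{X_{ij}}v\scal{\omega_i}{\eta_j}-\scal{X_{ij}}{\eta_j}\scal{\omega_i}v-\scal{X_{ij}}{\omega_i}\scal{\eta_j}v\\
&+\scal{Z_{ij}}{v\wedge\omega_i\wedge\eta_j}\Big).
\end{aligned}
\end{equation}
The first line is the polarized stress-energy tensor, which underlies the Rellich--Pohozaev identities (see \cite{gklp,xiong} for their use in Steklov problems on forms). Here the usual multiplier, a single vector field, is replaced by a matrix of vector fields.

The field $K(\omega,\eta)$ is symmetric in $\omega,\eta$, and it can be rewritten as
\begin{equation}\label{PR}
\scal{K(\omega,\eta)}v=\scal{P\omega}{v\wedge\eta}-\scal{Q\omega}{i_v\eta},
\end{equation}
where
$$
(P\omega)_j=\sum_i\big(X_{ij}\wedge\omega_i-i_{\omega_i}Z_{ij}\big),\qquad (Q\omega)_j=\sum_i\scal{X_{ij}}{\omega_i}.
$$
These definitions do not depend on the orthonormal basis. At a given point $x\neq0$ we may thus use an {\it adapted} basis, meaning that $e_1=u$. Then, for $i,j\geq2$:
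\begin{equation}\label{adapted}
X_{11}=h(1-\varepsilon s)u,\qquad X_{1j}=X_{j1}=h\beta e_j,\qquad X_{ij}=h(1-\kappa)\delta_{ij}u .
\end{equation}

The proof rests on two pointwise inequalities, which are established in Sections \ref{secbd} and \ref{secint}.

\begin{lemme}\label{bd}
If $v$ is a unit vector and $i_v\omega=0$, then $\scal{K(\omega,\omega)}v\leq\abs\omega^2$.
\end{lemme}

\begin{lemme}\label{int}
If $\delta\zeta=0$ and $d\zeta=\lambda h\,u\wedge\zeta$, then $\abs{d\zeta}^2\leq\lambda\dv K(\zeta,\zeta)$ away from the origin.
\end{lemme}


\subsection{The test forms and the comparison with the ball}

Since $\mathcal A\leq2$, there is nothing to prove if $\nu_{1,1}(\Omega)=0$. Otherwise, after a dilation and a translation, we can assume that
\begin{equation}\label{normal}
\nu_{1,1}(\Omega)=\lambda,\qquad\int_\Omega x=0 .
\end{equation}
The first claim of the theorem then reads $\Vol(\Omega)\leq\Vol(\B)$. Consider the symmetric bilinear form
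$$
\mathcal L(\omega,\eta)=\int_\Omega\big(\scal{d\omega}{d\eta}+\scal{\delta\omega}{\delta\eta}\big)-\lambda\int_\Sigma\scal{K(\omega,\eta)}\n .
$$
By \eqref{var}, \eqref{normal} and Lemma \ref{bd},
\begin{equation}\label{positive}
\mathcal L(\omega,\omega)\geq0\qquad\text{if every $\omega_j$ is tangential.}
\end{equation}

{\bf The eigenforms of the ball.} The harmonic extensions of the eigenforms of $\B$ found in \cite{RS2} are defined on all of $\real m$ by
$$
\xi_j=(n+r^2)e_j-m\,x_j\,x,\qquad j=1,\dots,m .
$$
They satisfy
$$
\Delta\xi_j=0,\quad d\xi_j=(m+2)\,x\wedge e_j,\quad\delta\xi_j=n(m+2)x_j,\quad\sum_jx_j\xi_j=n(1-r^2)x .
$$
In an adapted basis, $\xi_1=n(1-r^2)u$ and $\xi_j=(n+r^2)e_j$ for $j\geq2$. Hence $(P\xi)_1=0$, and for $j\geq 2$ we have $(Q\xi)_j=0$ and
$$
(P\xi)_j=h\big[(1-\kappa)(n+r^2)-n\beta(1-r^2)+\kappa(n+r^2)\big]u\wedge e_j=m\,x\wedge e_j .
$$
Moreover $(Q\xi)_1=nh\big[(1-\varepsilon s)(1-r^2)+\beta(n+r^2)\big]$. It follows that, in any basis,
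$$
d\xi=\lambda P\xi,\qquad\delta\xi_j-\lambda(Q\xi)_j=g\,x_j,
$$
where
$$
g=g(r)=(m+2)\,s\Big[m+\dfrac{4(m-2)}{m^2}(1-2s)\Big].
$$
As $4(m-2)/m^2\leq1/2$, we have $dg/ds\geq(m+2)(m-3/2)>0$. So $g$ and $g'$ are positive for $r>0$. Green's formula and \eqref{PR} now give, for every $\eta$:
\begin{equation}\label{green}
\begin{aligned}
\mathcal L(\xi,\eta)&=\int_\Sigma\big(\scal{d\xi-\lambda P\xi}{\n\wedge\eta}-\scal{\delta\xi-\lambda Q\xi}{i_\n\eta}\big)\\
&=-\int_\Sigma g\sum_jx_j\scal{\eta_j}\n .
\end{aligned}
\end{equation}

{\bf The correction.} By \eqref{normal}, $\int_\Sigma\scal{\xi_j}\n=-\int_\Omega\delta\xi_j=0$. Since $\Omega$ is connected, the Neumann problem
$$
\left\{\begin{aligned}
&\dv\big((1+r^2)^\lambda\nabla\chi_j\big)=0\quad\text{in $\Omega$},\\
&(1+r^2)^\lambda\,\partial_\n\chi_j=-\scal{\xi_j}\n\quad\text{on $\Sigma$}
\end{aligned}\right.
$$
has a solution $\chi_j\in C^\infty(\overline\Omega)$. Set $\zeta_j=(1+r^2)^\lambda d\chi_j$. Then $\delta\zeta=0$ and $d\zeta=\lambda h\,u\wedge\zeta$, so that $\mathcal L(\zeta,\zeta)\leq0$ by Lemma \ref{int} and the divergence theorem.

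The forms $\xi_j+\zeta_j$ are tangential, and $i_\n(\xi+2\zeta)=-i_\n\xi$. From \eqref{positive} and \eqref{green} we get:
\begin{equation}\label{key}
\begin{aligned}
0\leq\mathcal L(\xi+\zeta,\xi+\zeta)&\leq\mathcal L(\xi,\xi+2\zeta)\\
&=n\int_\Sigma(1-r^2)\,g\,\scal x\n=\int_\Omega\Phi,
\end{aligned}
\end{equation}
where
$$
\Phi(r)=n\dv\big((1-r^2)g\,x\big)=-2ng+n(1-r^2)\big((m+2)g+rg'\big).
$$

{\bf The comparison.} We conclude by the mass displacement argument of Weinberger \cite{wein}. Clearly $\int_\B\Phi=0$ and $\Phi(1)=-2ng(1)<0$. In the expression
$$
\Phi(r)-\Phi(1)=2n\big(g(1)-g(r)\big)+n(1-r^2)\big((m+2)g+rg'\big)
$$
both terms have the sign of $1-r$. Therefore \eqref{key} is equivalent to
\begin{equation}\label{bath}
\int_{\Omega\triangle\B}\abs{\Phi-\Phi(1)}\leq\abs{\Phi(1)}\big(\Vol(\B)-\Vol(\Omega)\big).
\end{equation}
So the radius $R$ of $\Omega^\star$ is at most $1$, and $R=1$ forces $\Omega=\B$. As $\nu_{1,1}(\Omega^\star)=\lambda/R$, we have $R=\nu_{1,1}(\Omega)/\nu_{1,1}(\Omega^\star)$. This proves the inequality and its equality case.

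For the quantitative statement, let $c,C$ denote positive constants depending only on $n$. Using the first term above for $r\leq1/2$ and the second for $r\geq1/2$, we see that $\abs{\Phi-\Phi(1)}\geq c\abs{1-r}$. Let $V=\Vol(\Omega\triangle\B)\leq2\Vol(\B)$. For a suitable $c$, the shell $\{\abs{1-r}<cV\}$ has volume at most $V/2$. Hence \eqref{bath} yields $V^2\leq C(1-R)$, and then
$$
\Vol(\Omega\triangle R\B)\leq V+C(1-R)\leq C\sqrt{1-R}.
$$
If $R\geq1/2$ this gives $\mathcal A(\Omega)^2\leq C(1-R)$. If $R\leq1/2$ the same holds because $\mathcal A\leq2$. The theorem is thus reduced to the two lemmas.


\subsection{Proof of Lemma \ref{bd}}\label{secbd}

If $m=2$, then $\beta=\kappa=\varepsilon=0$ and $\scal{K(\omega,\omega)}v=h\scal uv\abs\omega^2\leq\abs\omega^2$.

Let $m\geq3$ and $k=m-2$, so that $\beta/n=\kappa/k$. By continuity we can assume $x\neq0$ and $v\neq u$. Choose an adapted basis in which $v=\cos\alpha\,e_1+\sin\alpha\,e_2$, and put
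$$
t=1-\cos\alpha\in(0,2],\qquad w=-\sin\alpha\,e_1+\cos\alpha\,e_2 .
$$
In the basis $(w,e_3,\dots,e_m)$ of $v^\perp$, the vectors $\omega_2,\dots,\omega_m$ are the rows of a matrix
$$
\begin{pmatrix}y&c^T\\ b&C\end{pmatrix},\qquad y\in\real{},\quad b,c\in\real k,\quad C\in\real{k\times k}.
$$
We insert this in \eqref{K}, using \eqref{adapted} and $e_1\wedge e_2=v\wedge w$. The result is
\begin{equation}\label{slack}
\abs\omega^2-\frac1h\scal{K(\omega,\omega)}v=\big(t+\varepsilon s(1-t)\big)\abs{\omega_1}^2-2\beta\sin\alpha\,\scal{\omega_1}{\omega_2}+F,
\end{equation}
where, with $D=\kappa+(1-\kappa)t$,
$$
\begin{aligned}
F={}&D\big(y^2+\abs b^2+\abs c^2+\abs C^2\big)\\
&-\frac\kappa k\Big[(1-t)\big((\tr C)^2-\tr C^2\big)+2y\tr C-2\scal bc\Big].
\end{aligned}
$$

Write $C=aI+C_0$ with $\tr C_0=0$. The contribution of $C_0$ to $F$ is non-negative, because $D\geq\kappa$. With $D'=\kappa+(k-\kappa)t$, we are left with
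$$
F\geq D'a^2-2\kappa ay+Dy^2+D\abs b^2+\frac{2\kappa}k\scal bc+D\abs c^2 .
$$
One has $k^2D\geq D'$: this is an equality for $k=1$, and it follows from $k(1-\kappa)\geq1$ for $k\geq2$. Minimizing in $a$ and $b$, and recalling that $\abs{\omega_2}^2=y^2+\abs c^2$, we obtain
$$
F\geq\Big(D-\frac{\kappa^2}{D'}\Big)\abs{\omega_2}^2\geq\Big(\kappa-\frac{\kappa^2}{D'}\Big)\abs{\omega_2}^2 .
$$
Since $\beta^2\sin^2\alpha=\kappa t(1-t/2)$, we have
$$
\frac{\beta^2\sin^2\alpha}{\kappa-\kappa^2/D'}=\Big(1-\frac t2\Big)\Big(t+\frac\kappa{k-\kappa}\Big),
\qquad\frac\kappa{k-\kappa}=\frac{m\,\varepsilon}{4(n-\beta)}\leq\frac37\,\varepsilon .
$$
The last inequality amounts to $5m\geq12+12\beta$, which is an equality for $m=3$ and is clear for $m\geq4$.

We now minimize \eqref{slack} in $\omega_2$. With $\rho=s-\frac3{14}$, the resulting coefficient of $\abs{\omega_1}^2$ is at least
$$
\frac{t^2}2-\varepsilon\rho\,t-\varepsilon\Big(\frac3{14}-\rho\Big)\geq-G(\varepsilon),
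\qquad G(\varepsilon):=\frac{\varepsilon^2\rho^2}2+\varepsilon\Big(\frac3{14}-\rho\Big).
$$
We claim that $G(\varepsilon)\leq\frac12(1-2s)^2$. As $G$ is convex, $G(0)=0$ and $\varepsilon\leq1/3$, it is enough to check this at $\varepsilon=1/3$. There
$$
\frac12(1-2s)^2-G(1/3)=\frac{35}{18}\rho^2-\frac{17}{21}\rho+\frac9{98},
$$
and the discriminant $\frac{289}{441}-\frac57$ is negative.

Finally, $\frac12(1-2s)^2\leq\frac1h-1$ by \eqref{hs}. So \eqref{slack} is at least $-(\frac1h-1)\abs\omega^2$, which is the assertion. \qed


\subsection{Proof of Lemma \ref{int}}\label{secint}

By \eqref{PR} and the symmetry of $K$,
\begin{equation}\label{divK}
\dv K(\zeta,\zeta)=2\scal{P\zeta}{d\zeta}+2\scal{Q\zeta}{\delta\zeta}+W,
\end{equation}
where $W$ is the divergence computed with $\zeta$ frozen at its value at the given point. We regard this value as the matrix with rows $\zeta_1,\dots,\zeta_m$. In an adapted basis we write
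$$
\zeta=\begin{pmatrix}z&c^T\\ b&A\end{pmatrix},\qquad z\in\real{},\quad b,c\in\real n,\quad A\in\real{n\times n},
$$
and we set
$$
\tau=\tr A,\qquad S=\tau^2-\tr A^2,\qquad M=(1-\kappa)\abs A^2+\frac\beta nS .
$$

\subsubsection{Computing the divergence}

Definition \eqref{K} gives
$$
K(\zeta,\zeta)=h\Big[(1-\kappa)Y_1(u)+\gamma\,Y_2(u)+\beta\,Y_3(u)+\frac\beta nY_4(u)\Big],
$$
where
$$
\begin{aligned}
Y_1(x)&=\abs\zeta^2x-2\zeta^T\zeta x,\\
Y_2(x)&=\abs{\zeta^Tx}^2x-2\scal{\zeta x}x\,\zeta^Tx,\\
Y_3(x)&=2\big(\zeta-\zeta^T-(\tr\zeta)I\big)\zeta^Tx,\\
Y_4(x)&=\big((\tr\zeta)^2-\tr\zeta^2\big)x-2(\tr\zeta)\zeta x+2\zeta^2x .
\end{aligned}
$$
If $Y$ is homogeneous of degree $l$, then
$$
r\dv\big(f(r)Y(u)\big)=rf'\scal Yu+f\big(\dv Y-l\scal Yu\big),
$$
with $Y$ and $\dv Y$ evaluated at $u$. For the four fields above these quantities are:
{\small
$$
\begin{array}{c|c|c}
&\scal Yu&\dv Y-l\scal Yu\\ \hline
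Y_1&\abs A^2+\abs c^2-\abs b^2-z^2&(m-3)(\abs A^2+\abs c^2)+n(\abs b^2+z^2)\\[2pt]
Y_2&\abs c^2-z^2&(m-3)\abs c^2+nz^2-2\scal bc-2\tau z\\[2pt]
Y_3&2(\abs c^2-z^2-\scal bc-\tau z)&2(\abs A^2-\tr A^2-\tau^2+\abs b^2-\scal bc-\tau z)\\[2pt]
Y_4&S&(m-3)S+2(m-2)(\tau z-\scal bc)
\end{array}
$$}
Summing with the help of \eqref{hs}, we find
$$
\begin{aligned}
\frac rhW={}&(m-2-2s)M+2\beta\big(\abs A^2-\tr A^2-\tau^2\big)\\
&+\big[(1-\kappa)(m-2+2s)+2\beta\big]\abs b^2+\big[4\beta(1-s)-2s(1-2\varepsilon s)\big]\abs c^2\\
&+s\big[2-(m-4)\varepsilon-4\varepsilon s\big]z^2+(4\lambda\beta s-4\kappa)\scal bc+4\lambda\beta s\,\tau z .
\end{aligned}
$$
Next, \eqref{PR} gives $\scal{P\zeta}{u\wedge\zeta}=\scal{K(\zeta,\zeta)}u+\scal{Q\zeta}{i_u\zeta}$, and by \eqref{adapted}
$$
\scal{Q\zeta}{i_u\zeta}=h\big[(1-\varepsilon s)z^2+\beta\tau z+(1-\kappa)\abs b^2+\beta\scal bc\big].
$$
Using the first column of the table and $d\zeta=\lambda h\,u\wedge\zeta$, we get
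$$
\begin{aligned}
\frac rh\cdot2\scal{P\zeta}{d\zeta}&=4\lambda s\big[M+(1-\varepsilon s)\abs c^2-\beta\scal bc-\beta\tau z\big],\\
\frac rh\cdot\frac{\abs{d\zeta}^2}\lambda&=2\lambda s\big(\abs A^2+\abs c^2\big).
\end{aligned}
$$
We substitute in \eqref{divK}, where $\delta\zeta=0$. The terms in $\tau z$ cancel, and
\begin{equation}\label{three}
\frac rh\Big(\dv K(\zeta,\zeta)-\frac{\abs{d\zeta}^2}\lambda\Big)=V_1+V_2+s\big[2-(m-4)\varepsilon-4\varepsilon s\big]z^2,
\end{equation}
where
$$
\begin{aligned}
V_1={}&(m-2-2s+4\lambda s)M-2\lambda s\abs A^2+2\beta\big(\abs A^2-\tr A^2-\tau^2\big),\\
V_2={}&\big[(1-\kappa)(m-2+2s)+2\beta\big]\abs b^2-4\kappa\scal bc\\
&+\Big[4\beta(1-s)+\frac{4s}m(1-2\varepsilon s)\Big]\abs c^2 .
\end{aligned}
$$

\subsubsection{The sign of the three terms}

The last term in \eqref{three} is non-negative, because its bracket is at least $2-m\varepsilon=2-4\beta>0$.

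For $V_1$, write $A=aI+A_0$ with $\tr A_0=0$. Since $\kappa+\beta/n=\beta$ and $1-\beta=\frac m{2n}$, we have $M\geq na^2+\frac m{2n}\abs{A_0}^2$. Moreover $\abs A^2\geq\tr A^2$ and $2\beta\tau^2=(m-2)na^2$. Hence
$$
V_1\geq\frac{4ns}m\,a^2+\frac1{2n}\big[m(m-2-2s)+4\lambda s\big]\abs{A_0}^2 .
$$
The bracket equals $4s$ for $m=2$ and $3+\frac23s$ for $m=3$, and it is clearly non-negative for $m\geq4$.

For $V_2$, we have $V_2\geq(1-s)U_0+sU_1$, where
$$
\begin{aligned}
U_0&=2\beta\abs b^2-4\kappa\scal bc+4\beta\abs c^2,\\
U_1&=m(1-\kappa)\abs b^2-4\kappa\scal bc+\frac4m(1-2\varepsilon)\abs c^2 .
\end{aligned}
$$
The form $U_0$ is non-negative because $2\beta^2=\kappa\geq\kappa^2$. The form $U_1$ is non-negative if $(1-\kappa)(1-2\varepsilon)\geq\kappa^2$. As $1-\kappa\geq\kappa$, it is enough to have $2\varepsilon+\kappa\leq1$. For $m\leq6$ this follows from $\varepsilon\leq1/3$ and $\kappa\leq8/25$. For $m\geq7$ it follows from $\varepsilon\leq1/4$ and $\kappa<1/2$.

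This proves the lemma, and with it Theorem \ref{main}. \qed


\section{Proof of Theorem \ref{torsion}}

As in \cite{RS2}, we average over parallel forms, but of degree $p$ instead of $p+1$. Let $\xi$ run over an orthonormal basis of the parallel $p$-forms of $\real m$, and denote the mean value by a bar. The mean of an expression quadratic in $\xi$ does not depend on the basis. By counting multi-indices one gets, for all vectors $X,Y$:
\begin{equation}\label{means}
\begin{gathered}
\overline{\scal{i_X\xi}{i_Y\xi}}=\frac pm\scal XY,\qquad\overline{\scal{X\wedge\xi}{Y\wedge\xi}}=\frac{m-p}m\scal XY,\\
\overline{\abs{i_\n(Y\wedge\xi)}^2}=\frac{m-p}m\Big(\scal Y\n^2+\frac pn\abs{Y^\top}^2\Big),
\end{gathered}
\end{equation}
where $Y^\top$ is the component of $Y$ tangent to $\Sigma$.

\begin{prop}\label{dual}
Let $Y\in C(\overline\Omega)\cap C^1(\Omega)$ be a vector field with $dY=0$ and $\dv Y=m$. For each $\xi$, let $\omega_\xi$ be a tangential $p$-form, and set
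$$
\begin{aligned}
\mathcal D&=\int_\Omega\overline{\abs{d\omega_\xi}^2+\abs{\delta\omega_\xi}^2},\\
L&=\int_\Omega\overline{\scal{d\omega_\xi}{Y\wedge\xi}+\scal{\delta\omega_\xi}{\tfrac mp\,i_x\xi-i_Y\xi}} .
\end{aligned}
$$
Then:
$$
\nu_{1,p}(\Omega)\,L^2\leq\frac{m-p}m\,\mathcal D\int_\Sigma\Big(\scal Y\n^2+\frac pn\abs{Y^\top}^2\Big).
$$
\end{prop}

\begin{proof}
Locally $Y=dv$ with $\Delta v=-m$, and then $Y\wedge\xi=d(v\xi)$ and $i_Y\xi=-\delta(v\xi)$. Since $d\,i_x\xi=p\,\xi$, it follows that
$$
\delta(Y\wedge\xi)+d\big(\tfrac mp\,i_x\xi-i_Y\xi\big)=0 .
$$
We apply Green's formula on inner parallel domains and pass to the limit. As $\omega_\xi$ is tangential, we obtain $L=\int_\Sigma\overline{\scal{\omega_\xi}{i_\n(Y\wedge\xi)}}$. The claim follows from the Cauchy--Schwarz inequality, \eqref{var} and \eqref{means}.
\end{proof}

By the Hodge decomposition \cite{schwarz}, every form $\phi$ on $\overline\Omega$ is an $L^2$-orthogonal sum $\phi=\Pi\phi+(\phi-\Pi\phi)$, where $\Pi\phi$ is closed and $\phi-\Pi\phi$ is the codifferential of a tangential form. In particular $\phi-\Pi\phi$ is co-closed and tangential. So, given two $p$-forms $\phi_1,\phi_2$ with $\phi_2$ tangential, the form $\omega=\phi_1-\Pi\phi_1+\Pi\phi_2$ satisfies
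\begin{equation}\label{hodge}
d\omega=d\phi_1,\qquad\delta\omega=\delta\phi_2,\qquad i_\n\omega=0 .
\end{equation}

Take $\phi_1=-E\xi$ and $\phi_2=\frac{m-p}pE\xi$. Then $d\omega_\xi=-dE\wedge\xi$ and $\delta\omega_\xi=-\frac{m-p}p\,i_{\nabla E}\xi$. By \eqref{means}, the two terms of $L$ containing $Y$ cancel, and
$$
L=-\frac{m-p}p\int_\Omega\scal{\nabla E}x=\frac{m(m-p)}p\,\mathcal T(\Omega),\qquad\mathcal D=\frac{m-p}p\,\mathcal T(\Omega).
$$
Hence, for every $Y$ as in Proposition \ref{dual},
\begin{equation}\label{Y}
\nu_{1,p}(\Omega)\leq\frac p{m^3\,\mathcal T(\Omega)}\int_\Sigma\abs Y^2 .
\end{equation}

We now use the theorem of Gardiner, Ghergu and Sj\"odin \cite{ggs} on analytic content. It states that, for a smoothly bounded domain, the infimum of $\max_{\overline\Omega}\abs{x-f}$ over all vector fields $f\in C(\overline\Omega)\cap C^1(\Omega)$ with $df=0$ and $\dv f=0$ is at most the radius $R$ of $\Omega^\star$. Taking $Y=x-f$ in \eqref{Y}, we get
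$$
\nu_{1,p}(\Omega)\leq\frac{p\,R^2\,\Vol(\Sigma)}{m^3\,\mathcal T(\Omega)} .
$$
This is \eqref{sv}, because $\mathcal T(\Omega^\star)=R^2\Vol(\Omega)/(m(m+2))$.

If $\Omega$ is convex, place the origin at the center of a largest inscribed ball, so that $\scal x\n\geq\rho$ on $\Sigma$. The Pohozaev identity gives
$$
\rho\int_\Sigma\abs{\nabla E}^2\leq\int_\Sigma\abs{\nabla E}^2\scal x\n=(m+2)\,\mathcal T(\Omega),
$$
and \eqref{inradius} follows from \eqref{Y} with $Y=-m\nabla E$. Equality for balls is a consequence of \eqref{ball}. \qed


\section{Proof of Theorem \ref{local}}

By \eqref{hodge} there are tangential forms $\omega_\xi$ such that
$$
d\omega_\xi=x\wedge\xi,\qquad\delta\omega_\xi=\frac{m-p}p\big(i_x\xi-\Pi\,i_x\xi\big).
$$
For these forms and $Y=x$ we have $L=\mathcal D$, and Proposition \ref{dual} becomes
\begin{equation}\label{F0}
\nu_{1,p}(\Omega)\Big(\int_\Omega r^2-\frac{m-p}p\,\overline{\norm{\Pi\,i_x\xi}^2}\Big)\leq\frac pm\int_\Sigma\Big(\scal x\n^2+\frac pn\abs{x^\top}^2\Big),
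\end{equation}
where the norm is that of $L^2(\Omega)$. We expand both sides to second order, in the manner of Fuglede \cite{fuglede}.

Let $\eta=\norm\varphi_{C^1}$ and $\mu_k=k(n+k-1)$. Let $a_k$ be the mean square on $\sphere n$ of the spherical harmonic of degree $k$ of $\varphi$. The sign $\simeq$ means equality up to an error $O\big(\eta\sum_k(1+\mu_k)a_k\big)$, with a constant depending only on $n$. The normalization of $\Omega$ reads
$$
\int_{\sphere n}\big((1+\varphi)^m-1\big)=0,\qquad\int_{\sphere n}(1+\varphi)^{m+1}y=0 .
$$
Hence $\int_{\sphere n}\varphi\simeq-\frac n2\int_{\sphere n}\varphi^2$ and $a_0\simeq a_1\simeq0$. In polar coordinates, Taylor's formula then gives
\begin{equation}\label{taylor}
\begin{aligned}
\Vol(\Sigma)&\simeq\Vol(\sphere n)\Big(1+\sum_k\frac{\mu_k-n}2\,a_k\Big),\\
\int_\Omega r^2&\simeq\frac{\Vol(\sphere n)}{m+2}\Big(1+(m+2)\sum_ka_k\Big),\\
\int_\Sigma r^2&\simeq\Vol(\sphere n)\Big(1+\sum_k\frac{\mu_k+n+2}2\,a_k\Big),\\
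\int_\Sigma\abs{x^\top}^2&\simeq\Vol(\sphere n)\sum_k\mu_ka_k .
\end{aligned}
\end{equation}

It remains to estimate the projection. Since $\Omega$ is contractible and $p\geq2$, the number $\norm{\Pi\,i_x\xi}$ is the supremum of $\int_\Omega\scal{d\psi}{i_x\xi}$ over the $(p-2)$-forms $\psi$ with $\norm{d\psi}=1$. The map $F(y)=(1+\varphi(y/\abs y))y$ sends $\B$ onto $\Omega$, and its differential is $I+O(\eta)$. So $\widetilde\psi=F^*\psi$ satisfies $\norm{d\widetilde\psi}_{L^2(\B)}=1+O(\eta)$.

The form $i_x\xi$ is co-closed. In polar coordinates, $\star\,i_x\xi=\pm r^{m-p+1}dr\wedge\chi$, where $\chi$ is the restriction of $\star\xi$ to $\sphere n$. By Stokes' formula,
\begin{equation}\label{stokes}
\int_\Omega\scal{d\psi}{i_x\xi}=\pm\int_{\sphere n}\widetilde\psi\wedge df\wedge\chi=\pm\int_{\sphere n}\scal{\widetilde\psi}{i_{\nabla f}\,i_x\xi},
\end{equation}
where
$$
f=\frac{(1+\varphi)^{m-p+2}-1}{m-p+2},\qquad\norm{f-\varphi}_{H^1}=O\big(\eta\norm\varphi_{H^1}\big).
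$$
Write $f=\sum_kf_k$, with $f_k$ a homogeneous harmonic polynomial of degree $k$, and put $\sigma_k=i_{\nabla f_k}i_x\xi$ for $k\geq1$. Since the Hessian of $f_k$ is symmetric, $\Delta\sigma_k=0$ and $\delta\sigma_k=0$. Also $i_x\sigma_k=0$, so Cartan's formula gives $i_xd\sigma_k=(k+p-2)\sigma_k$. Thus
$$
(k+p-2)\int_{\sphere n}\scal{\widetilde\psi}{\sigma_k}=\int_\B\scal{d\widetilde\psi}{d\sigma_k},
$$
and the same holds with $\sigma_l$ in place of $\widetilde\psi$. The coefficients of $\sigma_k$ are spherical harmonics of degree $k$, so the forms $d\sigma_k$ are mutually orthogonal in $L^2(\B)$. By \eqref{stokes} and the Cauchy--Schwarz inequality,
$$
\norm{\Pi\,i_x\xi}^2\leq(1+O(\eta))\sum_{k\geq1}\frac1{k+p-2}\int_{\sphere n}\abs{\sigma_k}^2 .
$$
On $\sphere n$ one has $\overline{\abs{\sigma_k}^2}=\frac{p(p-1)}{mn}\abs{\nabla^{\sphere n}f_k}^2$. The mean of the right-hand side is therefore
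\begin{equation}\label{loss}
\simeq\Vol(\sphere n)\,\frac{p(p-1)}{mn}\sum_{k\geq1}\frac{\mu_k}{k+p-2}\,a_k .
\end{equation}

We insert \eqref{taylor} and \eqref{loss} in \eqref{F0}, and use $\Vol(\sphere n)=m\Vol(\Omega)$. For small $\eta$ this yields
$$
\nu_{1,p}(\Omega)\leq\frac{p(m+2)}{m^2}\,\isoper\Big(1-\sum_{k\geq2}C_ka_k+O\Big(\eta\sum_k(1+\mu_k)a_k\Big)\Big),
$$
where
$$
C_k=2+\frac{\mu_k}n\Big[n-p-\frac{(m+2)(m-p)(p-1)}{m(k+p-2)}\Big].
$$
Now recall that $p<m/2$. For $k=2$,
$$
C_2=\frac2n\Big[(m-p)\frac{m+2-2p}p-1\Big]>0 .
$$
The bracket in $C_k$ increases with $k$, and for $k=3$ it equals
$$
\frac{2(m-p)(m-p+1)}{m(p+1)}-1>0 .
$$
So $C_k\geq c(1+\mu_k)$ for all $k\geq2$, with $c=c(n)>0$. Since $a_0\simeq a_1\simeq0$, the error term is absorbed when $\eta$ is small, and \eqref{conj} holds strictly unless $\varphi=0$. For $\varphi=0$ it is an equality by \eqref{ball}. \qed


\end{document}
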